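# Stochastic Mean-Field Theory of the Disordered Bose-Hubbard Model: Critical Behavior and the Temperature Limit of Disorder-Induced Condensation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the stochastic mean-field theory (SMFT) of the disordered Bose-Hubbard model rigorously, for any coordination number and temperature, with on-site and hopping disorder. The condensed solution is unique and attracts the iteration. We determine the order parameter near the transition up to a constant factor. At the transition out of the zero-temperature Bose glass it vanishes as $\exp(-C/\sqrt{J-J_c})$, with an explicit $C$ and no power-law prefactor. At higher temperature the transition has a continuously varying exponent, or the exponent $1/2$, and we also solve both borderline cases. Finally, the highest temperature at which any disorder can induce condensation at a large integer filling $\rho$ is $\rho U/2\pi+(3U/8\pi^2)\ln\rho+O(U)$.

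## I. Introduction

Repulsive bosons in a random potential can form a superfluid, a Mott insulator or a Bose glass [1]. The standard setting for these phases is the Hamiltonian

$$
\mathcal H=-J\sum_{\langle i,j\rangle}w_{ij}\,(b_i^\dagger b_j+\mathrm{h.c.})+\sum_i(\epsilon_i-\mu)n_i+\frac U2\sum_i n_i(n_i-1), \tag{1}
$$

with independent random energies $\epsilon_i$ and hopping factors $w_{ij}$. We set $U=k_B=1$ and $\beta=1/T$.

SMFT [2] describes this model by a self-consistent distribution of local order parameters. Bissbort, Thomale and Hofstetter [3] extended it to finite temperature, speckle disorder and hopping disorder, and solved it numerically. They observed that the iteration converges, but that its result can depend on the grid close to the transition. At unit filling they found disorder-induced condensation at $T=0.03$ and none at $T=0.3$. They inferred a limiting temperature, possibly depending on the filling.

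An equation of the same type arises in the cavity theory of disordered superconductors and magnets [4–6]. Its phase boundary was located there by a mapping to directed polymers [7]. For the typical order parameter at a distance $\tau$ from the transition, Ref. [5] predicted $e^{-C/\tau}$. Chakrabarti et al. [8] instead used numerics and an analogy with a branching random walk near an absorbing wall, whose survival probability behaves as $e^{-C/\sqrt\tau}$ [9].

Rigorous results exist for related problems. The survival law has been proved to logarithmic accuracy for branching random walks [10,11], and sharply for branching Brownian motion [12]. A similar singularity occurs in the $H^{2|2}$ model on trees [13]. Exponents governed by heavy tails are known for other tree recursions [14–16].

For the clean Gutzwiller theory at $T=0$, Farhat et al. [17] recently proved uniqueness, convergence of the iteration and the exponent $1/2$. Disorder-induced condensation has been found for infinite-range hopping [18] and in quantum Monte Carlo calculations [19]. To our knowledge, neither the critical behavior of SMFT nor the limiting temperature has been derived.

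Here we derive both. The main tool is a moment identity, presented in Sec. II. Section III gives the solutions and the phase boundary, and Sec. IV the critical behavior. Box and speckle disorder are treated in Sec. V, and condensation at fixed filling in Sec. VI. Three longer proofs are placed in the appendices. All results concern the SMFT equations; we make no claim that they hold for (1) in finite dimensions.

## II. Method

Let $g(\epsilon,\eta)=\langle b\rangle$ in the Gibbs state, or at $T=0$ the ground state, of

$$
\tfrac12n(n-1)-(\mu-\epsilon)n-\eta(b+b^\dagger),\qquad \eta\ge0 .
$$

For coordination number $Z\ge2$, the SMFT equation is the equality in distribution

$$
\psi\overset{d}{=}g(\epsilon,\eta),\qquad \eta=J\sum_{j=1}^Zw_j\psi_j . \tag{2}
$$

Here $\epsilon$, the $w_j$ and the copies $\psi_j$ of $\psi$ are independent. We assume that $\epsilon$ is bounded below, that $0<w\le w_{\max}$, and that $\mathbb Ew=1$.

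Let $E_m$ and $\pi_m$ be the energies and Gibbs weights at $\eta=0$. The local susceptibility is

$$
\chi(\epsilon)=\lim_{\eta\to0}\frac{g(\epsilon,\eta)}{\eta}=\sum_{m\ge0}(m+1)\frac{\pi_m-\pi_{m+1}}{E_{m+1}-E_m}. \tag{3}
$$

For $T>0$ it is bounded. At $T=0$ it diverges as the inverse distance from the resonances $\mu-\epsilon=0,1,2,\dots$ At $T=0$ we therefore assume that $\epsilon$ has a bounded density, so that $\mathbb E\chi^p<\infty$ for $p<1$. We also assume that either $\chi$ is bounded or $\mathbb E\chi=\infty$. Box and speckle disorder satisfy these conditions.

### A. Local response

Write $g=\chi\eta\,(1-\phi)$ and $\hat\chi=\max(\chi,1)$. The following facts are proved in App. A.

**Lemma 1.** For $T\ge0$ and almost every $\epsilon$:

(a) $g$ is continuous and increasing in $\eta$, and $\sup_\epsilon g/\eta\to0$ as $\eta\to\infty$.

(b) For $\eta>0$ one has $0<\phi<1$. As a function of $\eta$, $\phi$ is nondecreasing and $\phi/\eta^2$ is nonincreasing. Moreover $\phi\le C\hat\chi^2\eta^2$, with $C$ independent of $\epsilon$.

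(c) For $R\ge1$ and $0<t<1$, at least one of the following holds:

$$
g(\epsilon,R\eta)\ge \frac R4\,g(\epsilon,\eta),\qquad 
g(\epsilon,t\eta)\ge t\Big(1+\frac{1-t^2}{4R^2}\Big)g(\epsilon,\eta).
$$

At $T=0$, the monotonicity of $g/\eta$ was first proved in Ref. [17], by a different argument. At $T>0$ it replaces the concavity of $g$ that was assumed in Ref. [18].

### B. Moment identity

Let $\psi$ be a bounded solution of (2), and put $X_j=w_j\psi_j$. For complex $z$ with $p=\operatorname{Re}z>0$ and $\mathbb E\chi^p<\infty$, define

$$
M(z)=\mathbb E\psi^z,\qquad \Lambda(z)=Z\,\mathbb E(Jw\chi)^z,
$$

$$
D_1(z)=\mathbb E\big[(\chi\eta)^z-g^z\big],\qquad 
D_2(z)=\mathbb E(J\chi)^z\;\mathbb E\Big[\sum_jX_j^z-\Big(\sum_jX_j\Big)^z\Big].
$$

Independence gives $\mathbb E(\chi\eta)^z=\Lambda M-D_2$. Therefore

$$
[\Lambda(z)-1]\,M(z)=D_1(z)+D_2(z)=:D(z). \tag{4}
$$

The term $D_1$ measures saturation, and $D_2$ measures the addition of fields of similar size. Related identities underlie implicit renewal theory [20].

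We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ when both directions hold. In Secs. II–IV, constants are uniform for $J$ near its critical value and $z$ in compact sets. Since $\psi$ is bounded, $M(p')\lesssim M(p)$ for $p'\ge p$.

Let $X_{(1)}\ge X_{(2)}$ be the two largest $X_j$. We will use

$$
D_1(p)\gtrsim M(p+2),\qquad |D_1(z)|\lesssim M(q)\quad\text{if } p\le q\le p+2,\ \mathbb E\chi^q<\infty, \tag{5}
$$

$$
|D_2(z)|\lesssim\begin{cases}M(p/2)^2,&p\le2,\\ M(p-1)M(1),&p\ge2,\end{cases}
\qquad \frac{D_2(p)}{1-p}\gtrsim \mathbb EX_{(2)}^p . \tag{6}
$$

At $p=1$ the last ratio is understood as a limit.

To obtain (5), note that $|1-(1-\phi)^z|\lesssim\phi\lesssim(\hat\chi\eta)^{q-p}$. For $\eta\le K$, Lemma 1(b) also gives $1-(1-\phi)^p\gtrsim\phi\ge(\eta/K)^2\phi(\epsilon,K)$.

For (6), the bracket in $D_2$ is bounded in modulus by $C(X_{(1)}^{p-1}X_{(2)}+X_{(2)}^p)$. For $p\le2$ this is $\lesssim(X_{(1)}X_{(2)})^{p/2}$. Summing over pairs gives the upper bounds. The lower bound follows from

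$$
\frac{\sum_jX_j^p-(\sum_jX_j)^p}{1-p}\ \ge\ \frac{X_{(1)}^p+X_{(2)}^p-(X_{(1)}+X_{(2)})^p}{1-p}\ \ge\ \frac{2-2^p}{1-p}\,X_{(2)}^p .
$$

## III. Phases

Define

$$
J_c=\max_{0<p\le1}\big[Z\,\mathbb E(w\chi)^p\big]^{-1/p}, \tag{7}
$$

and let $s$ be the maximizer, which is unique. This is the directed-polymer criterion of Refs. [4–7]. For $s=1$ it reduces to the arithmetically averaged mean-field boundary. In App. B we show that it governs the full nonlinear equation.

**Theorem 1.** For $J\le J_c$, the iteration of (2) converges to $\psi=0$ from every bounded initial distribution. For $J>J_c$, there is exactly one bounded nonzero solution, and the iteration converges to it from every bounded nonzero initial distribution. This solution is weakly continuous in $J$ and tends to zero as $J\downarrow J_c$.

## IV. Critical Behavior

Put $\tau=\ln(J/J_c)$ and $\ell(z)=\ln[Z\,\mathbb E(J_cw\chi)^z]$, so that $\Lambda(z)=e^{\ell(z)+\tau z}$. The function $\ell$ is convex, with $\ell(0)=\ln Z$ and $\ell(s)=0$. If $s<1$, then $\ell'(s)=0$. If $s=1$, then $\chi$ is bounded and $\ell'(1)\le0$.

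Let $\sigma^2=\ell''(s)$, which is positive whenever $\ell'(s)=0$. We denote the order parameter by $\overline\psi=M(1)$, and use $a=M(s/2)^{2/s}$ as its typical value.

**Theorem 2.** As $\tau\downarrow0$, the following cases exhaust all possibilities.

(i) If $s<1$, then

$$
a\asymp\exp\Big(-\frac{\pi\sigma}{\sqrt{2s\tau}}\Big),\qquad 
\overline\psi\asymp\exp\Big(-\pi\sigma\sqrt{\frac{s}{2\tau}}\Big). \tag{8}
$$

Moreover, $M(p)\asymp a^{\min(p,s)}$ for each fixed $p>0$ with $p\ne s$.

(ii) If $s=1$ and $\ell'(1)=0$, then

$$
a\asymp\exp\Big(-\frac{\pi\sigma}{\sqrt{8\tau}}\Big),\qquad \overline\psi\asymp\tau^{-1/2}\exp\Big(-\frac{\pi\sigma}{\sqrt{8\tau}}\Big). \tag{9}
$$

(iii) If $s=1$ and $\ell'(1)<0$, let $\kappa>1$ be the second zero of $\ell$, with $\kappa=\infty$ if there is none. Then

$$
\overline\psi\asymp\begin{cases}\tau^{1/(\kappa-1)},&\kappa<3,\\ [\tau/\ln(1/\tau)]^{1/2},&\kappa=3,\\ \tau^{1/2},&\kappa>3.\end{cases} \tag{10}
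$$

The exponent in (9) is half of what one gets by setting $s=1$ in (8).

### A. Essential singularity

We prove (i) and (ii) together. Set $\omega=\sqrt{2s\tau}/\sigma$. Since $\ell$ has a double zero at $s$, the equation $\Lambda=1$ has a root

$$
z_+=u+iv=s+i\omega+O(\omega^2).
$$

Complex roots of this kind are familiar from front propagation [9,11]. Here (4) forces $D_1(z_+)=-D_2(z_+)$, and we will read off $a$ from the phase of this equation.

Fix $q<q'$ as follows. In case (i) take $s<q<q'<\min(1,2s)$. In case (ii) take $q=3/2$ and $q'=7/4$. Put $B=D_1(s)$. Fix also a small disc around $s$ inside the strip $0<\operatorname{Re}z<q$. For each fixed real $p\ne s$ in the domain of $\ell$, we have $\Lambda(p)-1\ge e^{\ell(p)}-1>0$.

*Step 1: high moments.* Equations (4)–(6) give $M(q)\lesssim M(q')+M(q/2)^2$. For any $\theta>0$ we have $\psi^{q'}\le\theta\psi^q+C_\theta\psi^3$. Taking $\theta$ small yields

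$$
M(q)\lesssim M(3)+M(q/2)^2\lesssim B+M(q/2)^2. \tag{11}
$$

In case (ii) the term $M(q/2)^2$ can be omitted, because $D_2(q)\le0$.

*Step 2: low moments.* On the disc, $|D_1|\lesssim M(q)$. Cauchy's estimate then gives

$$
B\le|D_1(z_+)|+C\omega M(q)\lesssim M(u/2)^2+\omega M(q).
$$

Together with (11), this implies $M(q)\lesssim M(u/2)^2$ for small $\omega$. For fixed $p<s$, Eq. (4) now gives

$$
M(p)\lesssim M(q)+M(p/2)^2\lesssim M(p/2)^2 .
$$

By iteration and Hölder's inequality, $M(p)\asymp a^p$ for every $0<p<s$. The Paley–Zygmund inequality gives $\mathbb P(\psi\ge ca)\ge c$ for some $c>0$. Hence $\mathbb EX_{(2)}^p\gtrsim a^p$.

*Step 3: the form of $D_2$.* By Step 2 and (6), $|D_2(z)|\lesssim|a^z|$ on the disc. Also $D_2(1)=0$ in case (ii). We may therefore write

$$
D_2(z)=a^zA(z)\ \text{ in case (i)},\qquad D_2(z)=(1-z)\,a^zA(z)\ \text{ in case (ii)}.
$$

Here $A$ is analytic and uniformly bounded, and $A(s)\gtrsim1$ by (6). Thus $A(z)=A(s)[1+O(|z-s|)]$.

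*Step 4: the form of $D_1$.* We claim that $M(q)\lesssim B$. In case (ii) this was shown in Step 1. In case (i),

$$
a^u\lesssim|D_2(z_+)|=|D_1(z_+)|\lesssim M(q)\lesssim B+a^q .
$$

Theorem 1 gives $a\to0$, so $a^q=o(a^u)$. It follows that $a^u\lesssim B$, and (11) proves the claim. Cauchy's estimate then gives $D_1(z)=B[1+O(|z-s|)]$.

*Step 5: selecting the branch.* Let $\Gamma=\ln(1/a)$, and suppose that $\Gamma\omega\ge2\pi$. Then some multiple $t$ of $2\pi/\Gamma$ lies in $[\omega/2,\omega]$, and $a^{it}=1$. Steps 3 and 4 give

$$
|D(s+it)|\ge[1-O(\omega)]\,D(s).
$$

In case (i) this holds because the two terms have the same phase to leading order. In case (ii) they are orthogonal to leading order, and $D(s)=B$.

On the other hand, $|M(s+it)|\le M(s)$, and

$$
\Lambda(s+it)-1=\tfrac12\sigma^2(\omega^2-t^2)+O(\omega^3).
$$

Equation (4) therefore gives $|D(s+it)|\le[\tfrac34+O(\omega)]D(s)$. This is a contradiction, so $0<\Gamma\omega<2\pi$.

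*Step 6: conclusion.* In case (i), the equation $D(z_+)=0$ reads

$$
B=-a^ue^{-i\Gamma v}A(s)\,[1+O(\omega)].
$$

Its phase gives $\Gamma v=\pi+O(\omega)$, that is, $\Gamma=\pi/\omega+O(1)$. Its modulus gives $B\asymp a^u\asymp a^s$.

By (5) and Step 4, $M(q)\asymp B$. The first inequality in (11) then gives $M(3)\asymp B$. Since $q$ can be taken arbitrarily close to $s$, monotonicity and log-convexity of the moments give $M(p)\asymp a^s$ for every $p>s$. This proves (i).

In case (ii), the same equation reads

$$
B=i\omega\,a^ue^{-i\Gamma v}A(1)\,[1+O(\omega)].
$$

Hence $\Gamma=\pi/(2\omega)+O(1)$ and $B\asymp\omega a$. Equation (4) at $z=1$ gives $(e^\tau-1)\overline\psi=B$, which proves (ii). ∎

### B. Power laws

In case (iii), $\chi$ is bounded, so (5) gives $D_1(p)\asymp M(p+2)$. Write $m=\overline\psi$. Equation (4) at $z=1$ gives

$$
\tau m\asymp M(3). \tag{12}
$$

For fixed $1<p<\kappa$ and small $\tau$, we have $1-\Lambda(p)\gtrsim1$. Since $D_1\ge0$, it follows that $M(p)\lesssim|D_2(p)|$. By (6) and induction in unit steps, $M(p)\lesssim m^p$ for all $1<p<\kappa$.

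The Paley–Zygmund inequality and (6) then give

$$
-D_2(p)\asymp m^p,\qquad |D_2(z)|\lesssim m^{\operatorname{Re}z}\qquad(1<p,\operatorname{Re}z<\kappa+1).
$$

If $\kappa>3$, then $M(3)\asymp m^3$, and (12) gives the result.

Now let $\kappa\le3$. For fixed $p>\kappa$ we have $\Lambda(p)-1\gtrsim1$ and $D_2(p)\le0$. Thus $M(p)\lesssim M(p+2)$, and all moments of order above $\kappa$ are comparable.

The equation $\Lambda=1$ has a real root $\kappa_\tau$ with $\kappa-\kappa_\tau\asymp\tau$. At this root $D_1=-D_2$. Therefore $M(p)\asymp m^{\kappa_\tau}$ for every fixed $p>\kappa$. If $\kappa<3$, Eq. (12) becomes $\tau\asymp m^{\kappa_\tau-1}$. This proves the claim, because $\tau\ln\tau\to0$.

If $\kappa=3$, then $\tau m\lesssim M(2)\lesssim m^2$, so $m\gtrsim\tau$. Hence $m^p\asymp m^3$ for $p\in[\kappa_\tau,3]$. On this interval, Cauchy's estimate applied to $D_1$ and to $m^{-z}D_2$ gives

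$$
|D_1'|\lesssim M(4)\asymp m^3,\qquad D_2'\asymp m^3\ln(1/m).
$$

Since $D(\kappa_\tau)=0$, we obtain $\tau M(3)\asymp D(3)\asymp\tau m^3\ln(1/m)$. Equation (12) then gives $\tau\asymp m^2\ln(1/m)$. ∎

## V. Box and Speckle Disorder

For box disorder, $\epsilon$ is uniform on $[-\Delta/2,\Delta/2]$. For speckle disorder, it is exponential with mean $\Delta$. Suppose that the range of $\mu-\epsilon$ contains a resonance, which is the local criterion for a Bose glass in Ref. [3]. For speckle disorder this holds at every $\mu\ge0$ and $\Delta>0$.

At $T=0$ we then have $\mathbb E\chi=\infty$, so $s<1$ and (8) applies. The transition is of infinite order. Since $\overline\psi^{\,2}/M(2)\asymp a^s\to0$, the mean order parameter is carried by rare sites.

The same law holds in an interval of positive temperatures. Indeed, $\mathbb E\chi\to\infty$ as $T\to0$ by Fatou's lemma. By (3), $\chi$ is bounded by a constant divided by the distance to the nearest resonance, uniformly for $T\le1$. Thus $\mathbb E\chi^{1/2}$ stays bounded, and $p=1$ cannot be the maximizer in (7).

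For box disorder with $w=1$, every case of Theorem 2 occurs as $T$ varies. Consider $\ln[Z^{1-p}\,\mathbb E\chi^p/(\mathbb E\chi)^p]$, which is convex in $p$ and continuous in $T$. At low $T$ its slope at $p=1$ is positive. As $T\to\infty$ it tends to $(1-p)\ln Z$, because $\chi/\mathbb E\chi\to1$ uniformly by Eq. (14) below. Hence case (ii) and every $\kappa\in(1,\infty)$ are realized at some temperature.

Equation (8) is consistent with the grid dependence reported in Ref. [3]. A grid whose smallest point is $\psi_{\min}$ resolves the typical value only for $\tau$ above approximately $\pi^2\sigma^2/(2s\ln^2\psi_{\min})$.

The proofs of Theorems 1 and 2 use the local response only through Lemma 1. That lemma also holds for

$$
g=\frac{\eta\tanh(\beta\sqrt{\epsilon^2+\eta^2})}{\sqrt{\epsilon^2+\eta^2}},
$$

since $\cosh(\beta\sqrt{\epsilon^2+\eta^2})$ has the product form (A1). Both theorems therefore cover the cavity equation of Refs. [4–6]. They confirm the analogy of Ref. [8] and exclude the law $e^{-C/\tau}$ for that equation.

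## VI. Disorder-Induced Condensation

Let $T>0$. The filling $n$ of an isolated site increases strictly from $0$ to $\infty$ with $\mu-\epsilon$. We can thus regard $\chi$ as a function $\mathcal X(n)$.

The insulator of filling $\rho$ has its chemical potential fixed by $\mathbb En=\rho$. By Theorem 1, it ceases to attract the iteration above the corresponding $J_c$. Without disorder this threshold is $1/[Z\mathcal X(\rho)]$. We say that disorder *induces condensation* if it lowers the threshold. Let $T_*(\rho)$ be the supremum of the temperatures at which some choice of the distributions of $\epsilon$ and $w$ does so.

**Theorem 3.**

(a) For any $Z$, some disorder induces condensation if and only if $\mathcal X$ rises somewhere above its tangent at $\rho$.

(b) For integer $\rho\to\infty$,

$$
T_*(\rho)=\frac{\rho}{2\pi}+\frac{3}{8\pi^2}\ln\rho+O(1). \tag{13}
$$

Arbitrarily weak box or speckle disorder induces condensation at a temperature within $O(1)$ of $T_*$.

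(c) Fix $T>0$ and $N$, and let $w=1$. At every sufficiently large integer filling there is a hopping $J$ for which increasing box disorder leads into and out of the condensed phase at least $N$ times.

### A. Limiting temperature

Equation (7) gives $J_c\ge1/(Z\,\mathbb E\chi)$. If $\mathcal X$ lies below its tangent at $\rho$, then $\mathbb E\mathcal X(n)\le\mathcal X(\rho)$. No disorder can then lower the threshold.

Conversely, suppose that $\mathcal X(n_1)$ lies above the tangent. Take $w=1$, and give weight $\alpha$ to the filling $n_1$ and weight $1-\alpha$ to $(\rho-\alpha n_1)/(1-\alpha)$. For small $\alpha$ we have $\mathbb E\chi>\mathcal X(\rho)$. Also $\tilde\chi=\chi/\mathbb E\chi$ satisfies $\mathbb E[\tilde\chi\ln\tilde\chi]<\ln Z$, which implies $s=1$. Thus $J_c=1/(Z\,\mathbb E\chi)$ is lowered, and (a) follows.

If $\mathcal X''(\rho)>0$, weak box or speckle disorder works in the same way, because

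$$
\mathbb E\chi=\mathcal X(\rho)+\tfrac12\mathcal X''(\rho)\operatorname{Var}n+O(\Delta^3),\qquad \operatorname{Var}n\asymp\Delta^2 .
$$

To study $\mathcal X$, put

$$
x=\mu-\epsilon+\tfrac12,\qquad f(y)=e^{-\beta y^2/2+\beta xy},\qquad \gamma(t)=e^{-\beta t(1-t)/2},\qquad \Xi=\sum_{m\ge0}f(m).
$$

Writing each difference quotient in (3) as an integral gives

$$
\chi=\frac\beta\Xi\sum_{m\ge0}(m+1)\int_0^1\gamma(t)f(m+t)\,dt. \tag{14}
$$

Two exponentially small effects compete in $\mathcal X''$. The constraint $m\ge0$ gives a negative term of order $T^{-1/2}e^{-\rho^2/2T}$. The discreteness of $m$ gives, at integer filling, a positive term of order $\rho\,e^{-2\pi^2T}$. Their balance is (13). Appendix C proves this, including the global tangent condition. The shift of $J_c$ near $T_*$ is correspondingly very small.

### B. Multiple reentrance

Let $\vartheta(x)=\sum_{m\in\mathbb Z}e^{-\beta(m-x)^2/2}$. For $\rho\to\infty$ with $x-\rho$ bounded, (14) gives, uniformly,

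$$
\frac\chi\rho\to\chi_\infty(x)=\beta\int_0^1\gamma(t)\,\frac{\vartheta(x+t)+\vartheta(x-t)}{2\vartheta(x)}\,dt .
$$

In the same limit $n-\rho$ becomes an odd, strictly increasing function of $x-\rho$. The box of filling $\rho$ is therefore centered at $x=\rho+o(1)$.

Jacobi's addition formula for $\theta_3$ implies

$$
\vartheta(x+t)\,\vartheta(x-t)\,\vartheta(0)^2\ge\vartheta(x)^2\vartheta(t)^2,
$$

with strict inequality for noninteger $x$ and $t$. By the arithmetic-geometric mean inequality, the periodic function $\chi_\infty$ has its strict minima at the integers. Choose $h>0$ so that, within $h/2$ of an integer, $\chi_\infty$ is smaller than its geometric mean over a period.

For integer $j\ge1$, a box of width $2j$ covers whole periods. For every $p>0$, widening it to $2j+h$ lowers $\mathbb E\chi_\infty^p$, and narrowing it to $2j-h$ raises this average. The limit $\mathcal J(\Delta)$ of $\rho J_c$ thus satisfies

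$$
\mathcal J(2j-h)<\mathcal J(2)<\mathcal J(2j+h).
$$

Taking $J=\mathcal J(2)/\rho$ and $j=1,\dots,N+1$ proves (c). ∎

## VII. Conclusion

SMFT has a unique condensed solution, and Theorem 2 gives its behavior at the transition in all regimes, up to constant factors that we have not computed. The transition out of the Bose glass is of infinite order at low temperature and can become a power law on heating.

Theorem 3 establishes the limiting temperature anticipated in Ref. [3] at large filling, simultaneously for all disorder distributions. This temperature grows linearly with the filling, so reentrance is not confined to $T\ll U$. Since (13) is asymptotic, it does not fix the numerical value of $T_*$ at unit filling. Whether any of these critical laws survives the quantum correlations that SMFT neglects remains open.

## Appendix A: Proof of Lemma 1

Let $\mathcal Z(\eta)$ be the single-site partition function, and put $F=\beta^{-1}\ln[\mathcal Z(\eta)/\mathcal Z(0)]$. At $T=0$, $F$ is the decrease of the ground-state energy. It is even and convex, with $F'=2g$.

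For any $t>0$ we have $\eta(b+b^\dagger)\le tn+\eta^2/t$. This gives $F\le\eta^2/t+C_t$, uniformly in $\epsilon$. Since $g(\epsilon,\eta)\le F(2\eta)/2\eta$, part (a) follows.

For $T>0$ we next show the Lee–Yang property

$$
\mathcal Z(\eta)=\mathcal Z(0)\prod_k(1+\eta^2/a_k^2),\qquad a_k>0. \tag{A1}
$$

For a large integer $L$, set $N=\lfloor L/\beta\rfloor$, $\zeta=\beta\eta/L$, $y=e^{\beta(\mu-\epsilon)/L}$ and $r(n)=\prod_{0\le j<n}(1-j/N)_+$. Consider the polynomial

$$
P_L(\eta)=\operatorname{Tr}\big[r(n)\,e^{\zeta b^\dagger}y^ne^{\zeta b}\big]^L .
$$

In the number basis, with $n_{L+1}=n_1$,

$$
P_L=\sum_{\{n_l,k_l\}}\prod_{l=1}^L\binom N{n_l}\binom{n_l}{k_l}\binom{n_{l+1}}{k_l}k_l!\,\Big(\frac yN\Big)^{k_l}\Big(\frac\zeta{\sqrt N}\Big)^{n_l+n_{l+1}-2k_l}.
$$

This is a monomer-dimer partition function on the vertices $(l,\alpha,\pm)$, where $1\le\alpha\le N$. Join $(l,\alpha,-)$ to $(l,\alpha,+)$ with weight $1$. Join $(l,\alpha,+)$ to every $(l+1,\alpha',-)$ with weight $y/N$. Give monomers the weight $\zeta/\sqrt N$. Then $n_l$ counts the unused edges of the first kind in slice $l$, and $k_l$ counts the used edges of the second kind.

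The Heilmann–Lieb theorem [21] states that, for nonnegative edge weights, all zeros in the monomer weight are purely imaginary. Hence $|P_L(\eta)|\le P_L(0)e^{c_L|\eta|^2}$, where $c_L$ is the coefficient of $\eta^2$ in $P_L/P_L(0)$.

Each coefficient of $P_L$ is a Riemann sum for the corresponding Dyson coefficient of $\mathcal Z$. Dominated convergence applies, because $r(n)\le e^{-\beta n(n-1)/2L}$ and the occupation changes by at most $k$ at order $\eta^k$. Thus $P_L\to\mathcal Z$ locally uniformly.

By the Laguerre–Pólya theorem, $\mathcal Z$ has the form (A1) up to a factor $e^{c\eta^2}$ with $c\ge0$. The bound $F=o(\eta^2)$ forces $c=0$. Consequently

$$
\frac g\eta=\frac1\beta\sum_k\frac1{\eta^2+a_k^2},\qquad 
\chi\phi=\frac{\eta^2}\beta\sum_k\frac1{a_k^2(\eta^2+a_k^2)}\le\beta\chi^2\eta^2 .
$$

This proves (b) for $T>0$.

For (c), give the index $k$ a probability proportional to $1/(\eta^2+a_k^2)$. If $a_k>R\eta$ with probability at least $1/2$, the first alternative follows from $(\eta^2+a_k^2)/(R^2\eta^2+a_k^2)\ge1/2$ for these $k$. Otherwise, the second follows because $a_k\le R\eta$ implies

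$$
\frac{\eta^2+a_k^2}{t^2\eta^2+a_k^2}\ge1+\frac{1-t^2}{2R^2}.
$$

The monotonicity statements and (c) pass to the limit $T\to0$ at nonresonant $\epsilon$. In that limit $g>0$ by the Perron–Frobenius theorem. Also $\phi>0$, since it is positive for large $\eta$ by (a) and $\phi/\eta^2$ is nonincreasing.

It remains to bound $\phi$ at $T=0$. The first-order perturbed ground state has squared norm at most $1+\chi^2\eta^2$. Used as a trial state, it gives $F(\eta)\ge\chi\eta^2(1-\chi^2\eta^2)$. Therefore

$$
16\chi^3\eta^4\ge4\chi\eta^2-F(2\eta)=2\chi\int_0^{2\eta}t\,\phi(\epsilon,t)\,dt\ge3\chi\eta^2\phi(\epsilon,\eta).\qquad∎
$$

## Appendix B: Proof of Theorem 1

We work with the distribution $Q$ of $\eta$. Let $\mathcal TQ$ be the distribution of $J\sum_jw_jg(\epsilon_j,\eta_j)$, with independent $\eta_j\sim Q$. This map is weakly continuous and preserves the stochastic order $\succeq$.

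By Lemma 1(a), distributions on $[0,K]$ are mapped to distributions on $[0,K]$ for all large $K$. The iterates of the point mass at $K$ decrease to a maximal fixed point $Q_+$.

If $J\le J_c$, then $\Lambda(s)\le1$ and $D_2(s)\ge0$. Equations (4) and (5) force $Q_+$ to be the zero solution. From now on let $J>J_c$.

*Existence.* We use a theorem of Lyons and Pemantle [22]. Put independent copies of a variable $A\in(0,\infty)$ on the edges of the $Z$-ary tree, and use their products from the root as conductances. If $Z\min_{0\le p\le1}\mathbb EA^p>1$, this network is almost surely transient. By the Nash-Williams inequality, the sum $S_n$ of the conductances at level $n$ then tends to infinity. The hypothesis holds for $A=Jw\chi$.

Let $Q^t$ have mass $1/4$ at $t$ and mass $3/4$ at zero. Feed it into a tree of depth $n+2$, divide by $t$, and let $t\to0$. The recursion becomes linear.

Each field at level $n$ vanishes with probability $(3/4)^{Z^2}<1/2$. It therefore dominates $d_0$ times a fair Bernoulli variable, for some $d_0>0$. Given the weights, symmetry shows that the root field is at least $d_0S_n/2$ with probability at least $1/2$. For large $n$, it thus exceeds $1$ with probability greater than $1/4$. Hence

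$$
\mathcal T^{n+2}Q^t\succeq Q^t\quad\text{for all small }t. \tag{B1}
$$

In particular, $Q_+$ is nonzero.

*Comparison.* We claim that every nonzero $Q_1$ on $[0,K]$ with $Q_1\succeq\mathcal TQ_1$ satisfies $Q_1\succeq Q_+$. Let $F_1,F_+$ be the two distribution functions. Since $F_1(0)\le F_1(0)^Z$, we have $F_1(0)=0$. Choose $0<x_0<K$ such that

$$
Z\,\mathbb P\big(Jw\,g(\epsilon,\eta_1)\le x_0\big)\le\tfrac12,\qquad\eta_1\sim Q_1 .
$$

For $0<t\le1$, put $d(t)=\sup_x[F_1(tx)-F_+(x)]\ge0$. Shifting the quantile variable by $d(t)$ gives a coupling in which $\eta_1\ge t\eta_+$ fails with probability at most $d(t)$.

Apply the recursion to $Z$ independent such pairs, with the same disorder, and call the results $\eta_1',\eta_+'$. If no pair fails, then $\eta_1'\ge t\eta_+'$, because $g/\eta$ is nonincreasing. For $tx\le x_0$ we obtain

$$
F_1(tx)-F_+(x)\le\mathbb P(\eta_1'\le tx,\ \eta_+'>x)\le\tfrac12d(t). \tag{B2}
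$$

Indeed, one pair must fail while the contribution of another, independent pair to $\eta_1'$ is at most $x_0$. Thus $d(t)=0$ as soon as $F_1(tx)\le F_+(x)$ for all $x>x_0/t$. This applies to $t=x_0/K$.

Let $t_*$ be the largest $t\le1$ with $d(t)=0$, and suppose that $t_*<1$. Use the coupling at $t_*$, which never fails. If $\eta_+'>x_0$, one of its terms has $g\ge y_0:=x_0/(ZJw_{\max})$.

Choose $R$ with $\sup_\epsilon g(\epsilon,RK)<Ry_0/4$. For that term the second alternative of Lemma 1(c) must hold. Therefore

$$
\eta_1'\ge t_*\eta_+'+\frac{t_*(1-t_*^2)}{4R^2}\,\frac{x_0}Z\qquad\text{whenever }\eta_+'>x_0 .
$$

Since $\eta_+'\le K$, there is a $t>t_*$ with $\eta_1'\ge t\eta_+'$ on this event. Then $F_1(tx)\le F_+(x)$ for $x>x_0$, and (B2) gives $d(t)=0$. This contradiction proves the claim, and with it uniqueness.

*Convergence.* Let $Q_k$ be the iterates of a nonzero distribution on $[0,K]$. Their mass at zero tends to zero. Thus some $n+2$ consecutive iterates dominate $Q^t$ for a small $t$. By (B1), so do all later ones.

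Let $Q^{(k)}$ be the greatest lower bound of $Q_k,Q_{k+1},\dots$ in the stochastic order. Then $Q^{(k+1)}\succeq\mathcal TQ^{(k)}$. The increasing limit $Q_1^*$ of the $Q^{(k)}$ is nonzero and satisfies $Q_1^*\succeq\mathcal TQ_1^*$, so it dominates $Q_+$. The $Q_k$ are also dominated by the iterates of the point mass at $K$. Hence $Q_k\to Q_+$.

Finally, $Q_+$ is monotone in $J$, and its one-sided limits are fixed points. Uniqueness gives continuity, including at $J_c$. ∎

## Appendix C: Proof of Eq. (13)

In this appendix $\beta\to0$, and implied constants are absolute. Put $\lambda=-\beta x$. Define $W$ by $W''=-\gamma$ and $W(0)=W(1)=0$, so that $W=\frac12t(1-t)[1+O(\beta)]$. Two integrations by parts in (14) give

$$
\frac\chi\beta=\Big(n+\frac12\Big)\int_0^1\gamma\,dt-Y,\qquad Y=\frac I\Xi,\qquad 
I=\int_0^1W(t)\sum_{m\ge0}(m+1)f''(m+t)\,dt .
$$

Thus $\mathcal X$ lies below its tangent exactly when $Y(n)$ lies above its tangent. Primes on $I$ denote derivatives in $\lambda$.

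### 1. Estimates for $I$

*The range $\lambda\ge1$.* Here $f''(y)=[(\beta y+\lambda)^2-\beta]f(y)$ is positive for $y\ge0$. The term $m=0$ gives $I\gtrsim1$.

*The range $|\lambda|\le1$.* Writing $f$ as a Gaussian integral gives

$$
I=\int_{\operatorname{Re}z=1}\mathcal K(z)\,e^{(z-\lambda)^2/2\beta}\frac{dz}{i\sqrt{2\pi\beta}},\qquad 
\mathcal K(z)=\frac{z^2}{(1-e^{-z})^2}\int_0^1W(t)e^{-zt}dt .
$$

The function $\mathcal K$ is analytic for $|\operatorname{Im}z|<2\pi$ and positive on the real axis. Move the part $|\operatorname{Im}z|\le\pi$ of the contour to $\operatorname{Re}z=\lambda$. On the rest, $\operatorname{Re}(z-\lambda)^2\le4-\pi^2<0$. Hence $I^{(j)}=\mathcal K^{(j)}(\lambda)+o(1)$ for $j\le2$. In particular $I\asymp1$, and $I',I''$ are bounded.

*The range $\lambda\le-1$.* Write $I=I_0+I_1$, where $I_1$ is the same sum taken over all $m\in\mathbb Z$. Then

$$
I_0=\int_0^1W(t)\sum_{k\ge1}k\,f''(t-1-k)\,dt>0 .
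$$

For $-8\le\lambda\le-1$, we have $I_0\asymp1$, with two bounded derivatives.

Put $G(x)=\sqrt{2\pi/\beta}\,e^{\beta x^2/2}$ and $\xi=e^{-2\pi^2/\beta}$. Poisson summation gives

$$
I_1=-G\sum_{\nu\in2\pi\mathbb Z\setminus\{0\}}e^{-\nu^2/2\beta-i\nu x}\int_0^1W(t)e^{i\nu t}\Big[\nu^2\Big(x+1-t-\frac{i\nu}\beta\Big)+2i\nu\Big]dt .
$$

For $\nu=\pm2\pi$ we have $\nu^2\int We^{i\nu t}dt=-1+O(\beta)$. Therefore

$$
I_1=G\,\xi\Big[2x\cos2\pi x-\frac{4\pi}\beta\sin2\pi x+O(\beta x)\Big]. \tag{C1}
$$

The error bound also holds for two $x$-derivatives of the bracket. Likewise $\Xi/G=1+O(e^{-1/3\beta})$, with three derivatives. Thus $n-x$ and its first two derivatives are exponentially small.

Parametrize the temperature by a large number $r$ and a constant $c_0$:

$$
T=\frac r{2\pi}+\frac3{8\pi^2}\ln r+c_0 .
$$

Then $\beta r\to2\pi$. Once $r$ is large, depending on $c_0$,

$$
\Theta:=r\,\xi\,G(r)\asymp e^{-4\pi^2c_0}. \tag{C2}
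$$

### 2. Lower bound on $T_*$

Take $r=\rho$ to be an integer. Near $x=\rho$, the function $I_0/\Xi$ and its first two $x$-derivatives are $O(1/G)=O(\rho\xi/\Theta)$. Equation (C1) therefore gives

$$
\frac{d^2Y}{dn^2}\Big|_{n=\rho}=-\rho\,\xi\,\big[8\pi^2+o(1)+O(1/\Theta)\big].
$$

This is negative if $c_0$ is a sufficiently negative constant. Then $\mathcal X''(\rho)>0$, as required.

### 3. Upper bound on $T_*$

Take $c_0$ large, so that $\Theta$ is small. We show that $Y$ lies above its tangent at every $\rho\in[\rho_0,r]$, for a fixed $\rho_0$. This excludes induced condensation at filling $\rho$ for all $r\ge\rho$, and so proves the upper bound.

Let $V$ and $c_3$ be the variance and third cumulant of the occupation $m$. For $\lambda>0$, comparison with a geometric distribution gives $n\le1/(e^\lambda-1)$. If $n\ge n_0$ with $n_0$ large, and $\beta$ is small, consecutive weights just above the mode therefore have ratio close to one. It follows that $V$ is large.

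The weights are log-concave, so they obey the standard bound

$$
\pi_m\lesssim V^{-1/2}e^{-c|m-n|/\sqrt V}. \tag{C3}
$$

To recall the reason, they stay above $e^{-1}$ times their maximum on an interval of length comparable to $\sqrt V$, and decay geometrically on that scale outside it.

Equation (C3) gives $|c_3|\lesssim V^{3/2}$. Together with $\mathbb P(m\le2n)\ge1/2$, it also gives $V\lesssim n^2$. For an independent copy $m'$,

$$
\langle m\rangle\langle m^3\rangle-\langle m^2\rangle^2=\tfrac12\langle mm'(m-m')^2\rangle\gtrsim n^2V. \tag{C4}
$$

Indeed, the Paley–Zygmund inequality gives $m,m'\ge n/2$ with probability bounded below. By (C3), the event $|m-m'|\le c'\sqrt V$ has arbitrarily small probability when $c'$ is small and $V$ is large.

*Convexity for $n_0\le n\le r+1$.* Here $-8\le\lambda\le1$. The estimates of Sec. C.1 and (C2) give

$$
I\asymp1,\qquad |I'|\lesssim1+\Theta n,\qquad |I''|\lesssim1+\Theta n^2 .
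$$

Using $\Xi'=-n\Xi$, $n'=-V$ and $V'=-c_3$, we find

$$
\frac{dY}{dn}=-\frac{I'+nI}{\Xi V},\qquad 
\Xi V^2\frac{d^2Y}{dn^2}=I''+\Big(2n+\frac{c_3}V\Big)I'+I\,\frac{\langle m\rangle\langle m^3\rangle-\langle m^2\rangle^2}V .
$$

By (C4), the last expression is at least $cn^2-C(n+\Theta n^2)$. It is positive for large $n_0$ and small $\Theta$. Hence $Y$ lies above its tangent at $\rho$ throughout this range.

*The range $n\le n_0$.* Here $\lambda\ge-1$, so $I\gtrsim1$. Markov's inequality gives $\Xi\le2\sum_{m\le2n_0}e^m$. Thus $Y$ is bounded below by a positive constant.

On this range the tangent at $\rho$ is at most

$$
Y(\rho)+\rho\,\Big|\frac{dY}{dn}(\rho)\Big|\lesssim\frac{\rho^2\pi_0}V\lesssim\frac1\rho .
$$

Here $V$ and $\pi_0=1/\Xi$ are evaluated at filling $\rho$, and the last step uses (C3). The tangent therefore lies below $Y$ if $\rho_0$ is large.

*The range $n\ge r+1$.* By the convexity just proved, the tangent at $r$ dominates the tangent at $\rho$ here. At $n=r$ we have $V=[1+o(1)]/\beta$ and $Y\asymp1/G(r)$, and

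$$
\frac{dY}{dn}=-Y\,[2\pi+O(\Theta)+o(1)]\le-2Y .
$$

The tangent at $r$ is thus at most $-(n-r)Y(r)$. On the other hand, $I_0>0$ and (C1) give

$$
Y(n)\ge-Cn\xi\ge-C'r\xi\,(n-r)\ge-C''\Theta\,(n-r)\,Y(r).
$$

For small $\Theta$ this lies above the tangent, which completes the proof of Theorem 3(b). ∎
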